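# Entanglement-Assisted Nonlinear Computation over a Quantum Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two entangled senders can deliver the sum of their data with half as many qubits as they would need bits, although the receiver holds no entanglement. This quantum multiple access channel (QMAC) is well understood for linear functions, but its optimal rates for basic nonlinear functions have remained open. This paper proposes an orbit scheme for any function that is invariant under a finite group, together with a new converse bound. For independent memoryless sources, we determine the exact rate region of every function of the form $\sum_i w(x_i,y_i)$, including the joint type: entanglement halves the optimal classical rate of each sender. For the product of an $m\times n$ and an $n\times p$ matrix over any finite field, we determine the optimal sum rate asymptotically for several families of shapes. In particular, a product of $n\times n$ matrices costs $n^2+O(n)$ qudits instead of $2n^2$.

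## I. Introduction

In many networks, the receiver needs only a function of the data held by the senders. Classically, this often saves nothing. Ahlswede and Csiszár showed that computing the Hamming distance or the joint type of two sequences can require the same rate as conveying a sequence itself [1] (see also [2]).

Entanglement changes this picture. Superdense coding doubles the capacity of a quantum link when the sender is entangled with the receiver [3]. If only the two senders are entangled, the same factor is still available for computing a sum [4], [5]. This has led to a theory of linear computation over the QMAC, which includes the $N$-sum box [6], the capacity of summation [7], the three-sender capacity region [8], and schemes for general linear functions [9], [10].

Much less is known for nonlinear functions. There are protocols for the product of two field elements [11] and for equality and certain other predicates [5], [12]. George and Doolittle [13] obtained the factor of two for multiplication in any group of order $d^2$ that indexes a nice error basis in dimension $d$. To the best of our knowledge, the optimal rates were not known for the joint type, for matrix multiplication, or even for the Hamming distance between two biased binary sequences.

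In this paper, **we obtain the superdense gain from the symmetries of the function, without requiring the function to be a group operation.**

### A. Main Contributions

- We propose a zero-error scheme for every function that is invariant under a finite group.
- We prove a converse for arbitrary symbolwise functions. It implies both the Holevo bound and the superdense cut-set bounds.
- We show that every permutation-invariant function can be computed at rates $(H(X)/2,H(Y)/2)$. For every additive function, we characterize the rate region exactly.
- For matrix multiplication, we characterize the optimal sum rate to first order in four regimes, which include square matrices and long inner dimensions. For the other shapes a gap remains.

### B. Paper Organization

Section II collects facts on group representations, and Section III defines the problem. Section IV states and discusses the results. Section V presents the schemes, and Section VI concludes. The converse and two calculations are in the appendices.

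### C. Notation Convention

$H$ and $I$ denote von Neumann entropy and mutual information, and $[L]=\{1,\dots,L\}$. Logarithms are in base 2, except in statements about matrices over $\mathbb F_q$, where they are in base $q$. For integers $s\ge0$ and $j\ge1$, define
$$\varphi(s,j)=r(j-r),\qquad r=s \bmod j\in\{0,\dots,j-1\}.$$

## II. Preliminary Results on Restricted Representations

We use standard facts from [14]. For a finite group $G$, let $\pi$ range over its inequivalent irreducible unitary representations, with dimensions $d_\pi$ and characters $\chi_\pi$. Their number $k(G)$ equals the number of conjugacy classes, and
$$\sum_\pi d_\pi\chi_\pi(g)=|G|\,\mathbf 1\{g=e\}.\tag{1}$$
The Plancherel distribution gives $\pi$ the probability $d_\pi^2/|G|$. We denote its entropy by $h(G)$, so that $h(G)\le\log k(G)$.

Let $P$ be a subgroup of $G$, and let $a_{\pi\sigma}$ be the multiplicity of the irreducible representation $\sigma$ of $P$ in $\pi|_P$. Then $\sum_\sigma a_{\pi\sigma}d_\sigma=d_\pi$, and Frobenius reciprocity gives $\sum_\pi a_{\pi\sigma}d_\pi=[G:P]\,d_\sigma$. Hence
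$$\nu(\pi,\sigma)=a_{\pi\sigma}d_\pi d_\sigma/|G|$$
is a probability distribution. Its marginals are the Plancherel distributions of $G$ and $P$.

**Lemma 1.** *We have*
$$\sum_{\pi,\sigma}a_{\pi\sigma}\le\sqrt{k(G)\,k(P)\,[G:P]},\tag{2}$$
$$\mathbb E_\nu\log\frac{|G|}{d_\pi d_\sigma}=\frac{\log[G:P]+h(G)+h(P)}2.\tag{3}$$

*Proof.* Put $\chi=\sum_\pi\chi_\pi$ and $\xi=\sum_\sigma\chi_\sigma$. The left side of (2) equals $|P|^{-1}\sum_{u\in P}\chi(u)\overline{\xi(u)}$. Orthogonality of characters gives
$$\sum_{u\in P}|\chi(u)|^2\le\sum_{g\in G}|\chi(g)|^2=|G|k(G),\qquad \sum_{u\in P}|\xi(u)|^2=|P|k(P).$$
The Cauchy–Schwarz inequality now gives (2). For (3), use $2\,\mathbb E\log d_\pi=\log|G|-h(G)$ and $2\,\mathbb E\log d_\sigma=\log|P|-h(P)$. ∎

The next lemma is a standard consequence of Schur's lemma (see, e.g., [15]).

**Lemma 2.** *Let $U$ be a unitary representation of $P$ on $\bigoplus_\sigma V_\sigma\otimes M_\sigma$, acting as $\sigma$ on $V_\sigma$ and trivially on $M_\sigma$. Let $\mathcal C$ be the channel that measures $\sigma$ and discards $V_\sigma$, with output space $\bigoplus_\sigma M_\sigma$. Let $\mathcal D$ be the channel that reads $\sigma$ and appends a maximally mixed state on $V_\sigma$. Then, as linear maps,*
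$$\mathcal D\circ\mathcal C(\rho)=\frac1{|P|}\sum_{u\in P}U(u)\rho\,U(u)^\dagger .$$

For matrices we need the groups
$$\Gamma(s,j)=\left\{\begin{bmatrix}I_j&C\\0&D\end{bmatrix}: C\in\mathbb F_q^{j\times s},\ D\in GL_s(\mathbb F_q)\right\},\qquad \eta(s,j)=h(\Gamma(s,j)).$$
Let $GL_s(\mathbb F_q)$ act on $s\times j$ matrices by left multiplication. The orbits are indexed by the row space. The stabilizer of a matrix of rank $i$ consists of the maps that fix its column space pointwise, so it is isomorphic to $\Gamma(s-i,i)$. The following lemma is proved in Appendix B.

**Lemma 3.** *We have $\eta(s,0)\le s$. For $s,j\ge1$, let $J$ be the row space of a uniform $s\times j$ matrix, and let $i=\dim J$. Then*
$$\eta(s,j)=H(J)+\mathbb E\,\eta(s-i,i),\tag{4}$$
$$\eta(s,j)\le\varphi(s,j)+3s+7j.\tag{5}$$

## III. System Model

Let $X$ and $Y$ be independent, with full support on finite sets $\mathcal X$ and $\mathcal Y$. Sender 1 observes $L$ i.i.d. copies $X^L$, and sender 2 observes $Y^L$. The receiver demands $F_L(X^L,Y^L)$.

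*a) Entanglement.* Before seeing their data, the senders share an arbitrary state on finite-dimensional systems $T_1T_2$. The receiver holds no part of it.

*b) Encoding.* Sender $j$ applies a quantum channel $T_j\to Q_j$ that depends on its own data, and transmits $Q_j$ without noise. The senders do not communicate with each other.

*c) Decoding.* The receiver measures $Q_1Q_2$ and outputs an estimate of its demand.

*d) Objective.* A pair $(R_1,R_2)$ is achievable if some sequence of schemes has vanishing error probability and $\limsup\frac1L\log\dim Q_j\le R_j$ for $j=1,2$. The rate region $\mathcal R$ is the closure of the set of achievable pairs. We write $R^\star$ for the minimum of $R_1+R_2$ over $\mathcal R$.

*e) Demands.* We consider three classes.

- A demand is *permutation-invariant* if it is unchanged when the same permutation is applied to both sequences.
- It is *additive* if $F_L=\sum_{i\in[L]}w(x_i,y_i)$, where $w$ takes values in an abelian group. Examples are the Hamming distance, inner products, the histogram of any symbolwise function, and the joint type.
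- It is *symbolwise* if $F_L=(f(x_i,y_i))_{i\in[L]}$. In this case we write $Z=f(X,Y)$.

*f) Reduced sources.* For an additive demand, call $x$ and $x'$ equivalent if $w(x,\cdot)-w(x',\cdot)$ is constant. For a symbolwise demand, call them equivalent if $f(x,\cdot)=f(x',\cdot)$. Let $\bar x$ be a fixed representative of the class of $x$, and define $\bar y$ in the same way.

*g) Matrix multiplication.* The $(m,n,p)$ problem is the symbolwise demand $f(A,B)=AB$, with $A$ uniform on $\mathbb F_q^{m\times n}$ and $B$ uniform on $\mathbb F_q^{n\times p}$.

## IV. Main Results and Discussions

### A. Main Results

We begin with the general scheme, whose proof is in Section V-B. For each orbit $O$ of a group action, fix a representative and let $P_O$ be its stabilizer.

**Theorem 1 (Orbit scheme).** *Let a finite group $G$ act on $\mathcal X$ and $\mathcal Y$, and suppose that $f(gx,gy)=f(x,y)$ for all $g,x,y$.*

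*(a) One instance of $f$ can be computed with zero error and*
$$\dim Q_1\le\sum_{\text{orbits }O\subseteq\mathcal X}\sqrt{k(G)\,k(P_O)\,|O|},\tag{6}$$
*together with the corresponding bound on $\dim Q_2$. The received state depends only on the orbit of the pair $(x,y)$.*

*(b) Let $O_1$ and $O_2$ be the orbits of $X$ and $Y$. For the symbolwise demand, $\mathcal R$ contains the pair*
$$R_j=H(O_j)+\tfrac12\,\mathbb E\big[\log|O_j|+h(P_{O_j})\big]+\tfrac12h(G),\qquad j=1,2.\tag{7}$$

Applying it to the symmetric group gives the next result, proved in Section V-C.

**Theorem 2 (Permutation-invariant demands).** *For every permutation-invariant demand, $(H(X)/2,H(Y)/2)\in\mathcal R$. Moreover, zero error on all inputs is possible with*
$$\log\dim Q_1\le\tfrac L2\log|\mathcal X|+4\sqrt{L|\mathcal X|}+\tfrac{|\mathcal X|}2\log(L+1),\tag{8}$$
*together with the corresponding bound on $\dim Q_2$.*

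The converse is proved in Appendix A.

**Theorem 3 (Converse).** *For an additive or symbolwise demand, every pair in $\mathcal R$ satisfies*
$$R_1\ge H(\bar X)/2,\qquad R_2\ge H(\bar Y)/2.\tag{9}$$
*For a symbolwise demand, it also satisfies*
$$R_1+R_2\ge\frac{H(\bar X)+H(\bar Y)+I(X;Z)+I(Y;Z)}2.\tag{10}$$
*If the messages are classical, or if the shared state is separable, then $R_1\ge H(\bar X)$ and $R_2\ge H(\bar Y)$.*

For additive demands, the scheme and the converse meet.

**Theorem 4 (Exact rate region).** *For every additive demand,*
$$\mathcal R=\{(R_1,R_2):R_1\ge H(\bar X)/2,\ R_2\ge H(\bar Y)/2\}.$$
*With classical messages, or without entanglement, the region is $R_1\ge H(\bar X)$, $R_2\ge H(\bar Y)$.*

*Proof.* By the definition of the representatives, there are functions $\alpha,\beta$ such that $w(x,y)=w(\bar x,\bar y)+\alpha(x)+\beta(y)$. Each sender transmits the type of its sequence in $O(\log L)$ bits. These types determine $\sum_i\alpha(x_i)$ and $\sum_i\beta(y_i)$.

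The remaining sum is a permutation-invariant function of $(\bar X^L,\bar Y^L)$, so Theorem 2 applies. In the classical case, the senders transmit $\bar X^L$ and $\bar Y^L$ by source coding instead. Theorem 3 gives both converses. ∎

For the $(m,n,p)$ problem, put $M=\max(m,p)$ and $\mu=\min(m,p)$, and define
$$\Lambda=\begin{cases}n(m+p-n),& n\le\mu,\\ M(n+\mu)/2,&\mu\le n\le M,\\ n(m+p)/2,& n\ge M,\end{cases}$$
$$R_{\rm orb}=\frac{n(m+p)+\varphi(n,m)+\varphi(n,p)}2,\qquad R_{\rm base}=\frac{M(n+\mu)}2+n\mu .$$
By Theorem 3, the classical optimum is $n(m+p)$.

**Theorem 5 (Matrix multiplication).** *For all $q,m,n,p$,*
$$\max\left\{\frac{n(m+p)}2,\ \Lambda-3(m+p)\right\}\le R^\star\le\min\{R_{\rm orb},R_{\rm base}\}+4(m+n+p).$$

The upper bounds are proved in Sections V-A and V-D. The lower bound and the following corollary are proved in Appendix C.

**Corollary 1.** *For $m=n=p$, we have $n^2\le R^\star\le n^2+12n$. More generally, $R^\star=(1+o(1))\Lambda$, uniformly in $q$, in each of the following regimes:*

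1. *$n\le\mu$ and $n\to\infty$;*
2. *$m$ and $p$ divide $n$, and $M\to\infty$;*
3. *$n/M\to\infty$, where $m$ and $p$ may be fixed;*
4. *$\mu\le n\le M$, $n\to\infty$ and $\mu/M\to0$.*

*Whenever $n\ge M\to\infty$, we have $\Lambda\le R^\star\le(4-2\sqrt2+o(1))\Lambda$, where $4-2\sqrt2<1.18$.*

**Remark 1 (Separate versus joint encoding).** For $n\le\mu$, the quantity $n(m+p-n)$ is the large-field entropy of the product [16, Lemma 2]. It is also the description length attained by one encoder that holds both factors [17, Sec. II]. Thus, in regime 1, entanglement removes the whole first-order penalty for encoding the factors separately. □

### B. High-level Strategies for Theorems 1 and 2

The scheme has two ingredients, which we illustrate in turn.

**Example 1 (Using all irreducible representations).** Let $G$ be the group of maps $t\mapsto at+b$ on $\mathbb F_q$ with $a\ne0$. The senders hold $x,y\in G$, and the receiver demands $x^{-1}y$.

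Each sender holds one copy of every irreducible representation of $G$ and acts on it with its input. For a suitable shared state, the result depends only on $x^{-1}y$, and different values give orthogonal states. There are $q-1$ representations of dimension one and one of dimension $q-1$. Each message therefore has dimension $2(q-1)$, while a zero-error classical message needs $q(q-1)$ values.

**Example 2 (Discarding the stabilizer).** Let $X$ and $Y$ be Bernoulli$(0.11)$, and let the demand be the Hamming distance. Each sender chooses a permutation that sorts its sequence. The two Hamming weights and the relative permutation determine the distance.

The method of Example 1 would deliver the relative permutation with about $\frac12\log L!$ qubits per sender, which is far too many. However, if a sequence has $L_0$ zeros and $L_1$ ones, then permutations within these two blocks are irrelevant. They act on a subsystem of about $\frac12\log(L_0!L_1!)$ qubits, which the sender can discard. About $\frac12\log\binom L{L_1}$ qubits remain.

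The resulting sum rate is approximately $0.50$, which is optimal. The classical optimum is approximately $1.00$. Applying the two-sum protocol of [4] to Körner–Marton hashes [18] gives $H(X\oplus Y)\approx0.71$.

### C. Numerical Evaluations

The table gives the sum rate divided by $m^2$, for $m=p\to\infty$.

| $n/m$ | Classical optimum | Converse | Orbit scheme |
|---|---|---|---|
| 1/2 | 1 | 0.75 | 0.75 |
| 1 | 2 | 1 | 1 |
| 3/2 | 3 | 1.5 | 1.75 |
| 2 | 4 | 2 | 2 |
| 5/2 | 5 | 2.5 | 2.75 |

### D. Comparison to Existing Dense Coding Schemes

1. The closest work is [13]. The first step of our scheme applies its transpose argument to the sum of all irreducible representations. The shared state is the Fourier transform of the identity element of the group, a state familiar from the estimation of group transformations [19].

2. Group representations and multiplicity spaces also appear in point-to-point dense coding [20], [21]. The new step here is that each of two separate senders keeps only the multiplicity spaces of its own stabilizer. This allows alphabets of different sizes, biased sources and unequal rates.

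3. As in [13], our encoders are arbitrary channels. Some works, such as [10], allow only a unitary on the transmitted system. Theorem 3 covers that model as well, but our schemes discard subsystems.

4. Entropic converses for linear functions were developed in [7], [8]. Our proof combines such arguments with the one-coordinate perturbation of [1] and the random access code argument of [22]. Since $H(\bar X)\ge H(Z|Y)$ and $H(\bar Y)\ge H(Z|X)$, the bound (10) implies the Holevo bound $R_1+R_2\ge H(Z)$. It can be strictly stronger than both that bound and (9). For example, if $n=2p\to\infty$ and $m/n\to\infty$, those two bounds give about $mp$, whereas (10) gives the optimal value of about $3mp/2$.

## V. Achievable Schemes

### A. Baseline Scheme: Proof of the Bound $R_{\rm base}$

By transposition, assume $m\ge p$. Group the rows of $A$ into $\lceil m/2\rceil$ pairs, adding a zero row if necessary. Let $\omega$ be a nontrivial additive character of $\mathbb F_q$. On $n$ qudits, define $\mathsf X^a|z\rangle=|z+a\rangle$ and $\mathsf Z^b|z\rangle=\omega(b\cdot z)|z\rangle$.

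*Sender 1.* For each pair of rows $(u,v)$, the senders share $q^{-n/2}\sum_z|z\rangle|z\rangle$. Sender 1 applies $\mathsf X^u\mathsf Z^v$ and transmits its $n$ qudits.

The resulting state is an eigenvector of the commuting operators $\mathsf Z^b\otimes\mathsf Z^{-b}$ and $\mathsf X^b\otimes\mathsf X^b$, with eigenvalues $\omega(u\cdot b)$ and $\omega(-v\cdot b)$. As $b$ ranges over the column space $V$ of $B$, these eigenvalues determine $uB$ and $vB$.

*Sender 2.* On its side, the required operators are indexed by $V\oplus V$. The symplectic form on this space has a radical of dimension $2\kappa$, where $\kappa=\dim(V\cap V^\perp)$. Hence $V\oplus V$ lies in a nondegenerate subspace of dimension $2(\dim V+\kappa)$.

A Clifford unitary that depends only on $B$ moves this subspace onto $\dim V+\kappa\le p+\kappa$ qudits. Sender 2 applies it and transmits these qudits for each pair of rows. It also transmits $B$ once. The receiver then knows the Clifford unitary and measures the conjugated operators.

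*Rate.* Fix $c\ne0$ in $\mathbb F_q^p$ and complete it to a basis. The images under $B$ of the other $p-1$ basis vectors are independent and uniform given $Bc$. Hence $\Pr[0\ne Bc\in V^\perp]\le q^{1-p}$.

Summing over $c$ gives $\mathbb E[q^\kappa-1]\le q$. Since $\kappa\le(q^\kappa-1)/(q-1)$, we get $\mathbb E\kappa\le2$. By the law of large numbers over the $L$ instances,
$$R^\star\le\lceil m/2\rceil(n+p+2)+np\le R_{\rm base}+4(m+n+p).$$

### B. Orbit Scheme: Proof of Theorem 1

*Entanglement.* Let $T_1=T_2=\bigoplus_\pi\mathbb C^{d_\pi}$. Let $U=\bigoplus_\pi\pi$, and let $\bar U$ be its complex conjugate. For $s\in G$, define
$$|\Psi_s\rangle=\sum_\pi\sqrt{\frac{d_\pi}{|G|}}\sum_{i,j}\pi(s)_{ij}\,|\pi,i\rangle|\pi,j\rangle .$$
By (1),
$$\langle\Psi_s|\Psi_t\rangle=\frac1{|G|}\sum_\pi d_\pi\chi_\pi(s^{-1}t)=\mathbf 1\{s=t\}.\tag{11}$$
Since $\overline{\pi(b)}^{\,T}=\pi(b^{-1})$, we also have
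$$\big(U(a)\otimes\bar U(b)\big)|\Psi_s\rangle=|\Psi_{asb^{-1}}\rangle.\tag{12}$$
The senders share $|\Psi_e\rangle$.

*Encoding.* Write $x=g_1x_0$ and $y=g_2y_0$, where $x_0$ and $y_0$ are the orbit representatives. Let $P_1$ and $P_2$ be their stabilizers.

Sender 1 applies $U(g_1^{-1})$, and sender 2 applies $\bar U(g_2^{-1})$. By (12), the state becomes $|\Psi_s\rangle$ with $s=g_1^{-1}g_2$.

Each sender then applies the channel $\mathcal C$ of Lemma 2, for $U|_{P_1}$ and $\bar U|_{P_2}$ respectively. It transmits the output together with the index of its orbit.

For one orbit $O$, the output space has dimension $\sum_{\pi,\sigma}a_{\pi\sigma}$. This holds for both senders, because $\bar\sigma$ has multiplicity $a_{\pi\sigma}$ in $\bar\pi$. The message space is the direct sum of these spaces over the orbits. Since $[G:P_O]=|O|$, the bound (2) gives (6).

*Decoding.* The receiver reads the orbit indices and applies the two corresponding channels $\mathcal D$. By Lemma 2 and (12), it now holds
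$$\frac1{|P_1||P_2|}\sum_{u\in P_1,\ v\in P_2}|\Psi_{usv^{-1}}\rangle\langle\Psi_{usv^{-1}}|.\tag{13}$$
It measures in the orthonormal family (11) and obtains some $t=ug_1^{-1}g_2v^{-1}$. Since $u$ fixes $x_0$ and $v$ fixes $y_0$,
$$(x_0,\ ty_0)=(ug_1^{-1}x,\ ug_1^{-1}y).$$
Hence the output $f(x_0,ty_0)$ always equals $f(x,y)$.

The state (13) depends only on the double coset $P_1sP_2$, which is determined by the orbit of $(x,y)$. Applying the channels $\mathcal C$ to (13) returns the received state, so the same holds for that state. This proves (a).

*Many instances.* For every $s$, each marginal of $|\Psi_s\rangle$ is $\bigoplus_\pi(d_\pi/|G|)I_{d_\pi}$. Given its orbit, the message of sender $j$ is therefore in the state
$$\bigoplus_{\pi,\sigma}\frac{d_\pi d_\sigma}{|G|}\,I_{a_{\pi\sigma}} .$$
By (3), its average state $\rho_j$, including the orbit index, has entropy equal to (7).

Run the scheme separately on the $L$ instances. Let sender $j$ project its messages onto a typical subspace of $\rho_j^{\otimes L}$, of dimension at most $2^{L(H(\rho_j)+\delta)}$. Both projections succeed with probability tending to one.

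By the gentle measurement lemma [23], the joint state of the inputs and messages changes by $o(1)$ in trace norm. The error probability therefore vanishes. Letting $\delta\to0$ proves (b). ∎

### C. Symmetric Group: Proof of Theorem 2

Apply Theorem 1(a) to $F_L$, with $G=S_L$ permuting the positions. The orbits are the type classes, of which there are at most $(L+1)^{|\mathcal X|}$. A class with symbol counts $(L_a)_{a\in\mathcal X}$ has stabilizer $P=\prod_aS_{L_a}$.

The number $k(S_\ell)$ is the number of partitions of $\ell$. It is at most $\exp(\pi\sqrt{2\ell/3})\le2^{4\sqrt\ell}$ by [24, Thm. 14.5]. Since $\sum_a\sqrt{L_a}\le\sqrt{L|\mathcal X|}$, we obtain
$$\sqrt{k(S_L)\,k(P)}\le2^{4\sqrt{L|\mathcal X|}}.\tag{14}$$
By the Cauchy–Schwarz inequality, $\sum_O\sqrt{|O|}\le\sqrt{(L+1)^{|\mathcal X|}|\mathcal X|^L}$. Substituting both bounds into (6) gives (8).

For vanishing error, keep only the type classes whose empirical entropy is at most $H(X)+\delta$. Each has size at most $2^{L(H(X)+\delta)}$, and their total probability tends to one. Sender 1 replaces any other input by a fixed retained sequence, and sender 2 proceeds in the same way.

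Now (6) and (14) give $\log\dim Q_1\le L(H(X)+\delta)/2+o(L)$, and likewise for $Q_2$. Let $\delta\to0$. ∎

### D. General Linear Group: Proof of the Bound $R_{\rm orb}$

The product $AB$ is invariant under the action $(A,B)\mapsto(Ag^{-1},gB)$ of $G=GL_n(\mathbb F_q)$. The orbit $O_2$ of $B$ is indexed by its row space $J$. Its stabilizer is isomorphic to $\Gamma(n-i,i)$, where $i=\dim J$.

Since $B$ is uniform, $H(O_2)+\mathbb E\log|O_2|=np$. Thus (7) and (4) give
$$R_2=\frac{np+H(J)+\mathbb E\,\eta(n-i,i)+\eta(n,0)}2=\frac{np+\eta(n,p)+\eta(n,0)}2 .$$
The same calculation applies to $A^T$, through the automorphism $g\mapsto(g^{-1})^T$. It gives $R_1=(mn+\eta(n,m)+\eta(n,0))/2$. By Lemma 3,
$$R_1+R_2\le R_{\rm orb}+4n+\tfrac72(m+p).$$
This completes the proof of the upper bound in Theorem 5. ∎

## VI. Conclusions

We showed that symmetry of the demanded function can be converted into a superdense gain over the two-sender QMAC. This determines the rate region of every additive function of independent memoryless sources. It also determines the first-order cost of matrix multiplication in the regimes of Corollary 1.

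We have not determined the optimal rates for the remaining matrix shapes, or for general symbolwise functions. Correlated sources and more than two senders are also left open.

## Appendix A: Proof of Theorem 3

Consider a sequence of schemes with error probability $\epsilon=\epsilon_L\to0$.

### A. A Genie-aided Decoder

Consider the state after sender 1 has encoded and before sender 2 has. We claim that
$$I(X^L;Q_1T_2)\ge LH(\bar X)-o(L).\tag{15}$$

Give both $Q_1$ and $T_2$ to a decoder. For any sequence $y$, it can simulate sender 2 and then the receiver. By Naimark's theorem, this simulation is a projective measurement on $Q_1T_2$ and a fresh ancilla. When sender 1 has input $x$, the outcome is $F_L(x,y)$ except with some probability $\epsilon(x,y)$, where $\mathbb E\,\epsilon(X^L,Y^L)=\epsilon$.

Fix $i\in[L]$. The decoder draws its own sequence $y$ from the law of $Y^L$. For $b\in\mathcal Y$, let $y^{(b)}$ be $y$ with its $i$-th symbol replaced by $b$. By independence,
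$$\mathbb E\,\epsilon(X^L,y^{(b)})=\mathbb E[\epsilon(X^L,Y^L)\mid Y_i=b]\le\epsilon/\Pr[Y=b].$$

The decoder performs the measurements for all the sequences $y^{(b)}$, one after another. We use Gao's union bound [25]: if projectors $\Pi_1,\dots,\Pi_r$ satisfy $\operatorname{tr}(\Pi_j\rho)=1-\epsilon_j$, then
$$\operatorname{tr}(\Pi_r\cdots\Pi_1\,\rho\,\Pi_1\cdots\Pi_r)\ge1-4\sum_j\epsilon_j .$$
Hence all outcomes are correct, except with probability at most $\epsilon'=4\epsilon\sum_b1/\Pr[Y=b]$.

For a symbolwise demand, the correct outcomes contain $f(x_i,b)$ for every $b$. For an additive demand, their differences are $w(x_i,b)-w(x_i,b')$. In both cases they determine $\bar x_i$.

Since $\epsilon'\to0$, data processing and Fano's inequality give $I(X_i;Q_1T_2)\ge H(\bar X)-o(1)$, uniformly in $i$. The $X_i$ are independent, so $I(X^L;Q_1T_2)\ge\sum_iI(X_i;Q_1T_2)$. This proves (15). By symmetry, $I(Y^L;T_1Q_2)\ge LH(\bar Y)-o(L)$.

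### B. Individual Bounds

The state of $T_2$ does not depend on $X^L$. Therefore
$$I(X^L;Q_1T_2)=H(Q_1|T_2)-H(Q_1|T_2X^L)\le2\log\dim Q_1 .$$
Together with (15) and its counterpart for sender 2, this gives (9).

If $Q_1$ is classical, or if the shared state is separable, then $Q_1T_2$ is separable for each input. In that case $H(Q_1|T_2X^L)\ge0$, so the factor 2 disappears.

### C. Sum Bound

We may assume that the shared state is pure, by giving a purifying system to sender 2. Dilate the encoders to isometries $T_j\to Q_jE_j$, and put $Q=Q_1Q_2$. For fixed inputs, the state of $QE_1E_2$ is pure. Hence
$$H(Q|E_1X^LY^L)+H(Q|E_2X^LY^L)=0.\tag{16}$$

Isometries preserve mutual information, and $Y^L$ is independent of $(X^L,Q_1,T_2)$. Thus $I(X^L;Q_1T_2)=I(X^L;QE_2|Y^L)$. Since $I(X^L;E_2|Y^L)=0$, the bound (15) and its counterpart become
$$LH(\bar X)-o(L)\le H(Q|E_2Y^L)-H(Q|E_2X^LY^L),$$
$$LH(\bar Y)-o(L)\le H(Q|E_1X^L)-H(Q|E_1X^LY^L).$$
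Add these inequalities, and apply (16) and strong subadditivity:
$$L\big(H(\bar X)+H(\bar Y)\big)-o(L)\le H(Q|Y^L)+H(Q|X^L)=2H(Q)-I(X^L;Q)-I(Y^L;Q).$$

Let $\hat Z^L$ be the receiver's output. By data processing and Fano's inequality,
$$I(X^L;Q)\ge I(X^L;Z^L)-H(Z^L|\hat Z^L)=L\,I(X;Z)-o(L),$$
and likewise for $Y$. Finally, $H(Q)\le\log\dim Q_1+\log\dim Q_2$, which gives (10). ∎

## Appendix B: Proof of Lemma 3

The bound $\eta(s,0)\le s$ follows from the known inequality $k(GL_s(\mathbb F_q))\le q^s$ (see [26]).

*The recursion.* The group $\Gamma(s,j)$ is the semidirect product of the abelian group $N=\mathbb F_q^{j\times s}$ by $GL_s(\mathbb F_q)$. The characters of $N$ are $C\mapsto\omega(\operatorname{tr}CW)$ for $W\in\mathbb F_q^{s\times j}$, and $GL_s(\mathbb F_q)$ acts on $W$ by left multiplication.

By the little group theorem [14, Sec. 8.2], the irreducible representations of $\Gamma(s,j)$ correspond to pairs $(O,\sigma)$. Here $O$ is an orbit of characters, $\sigma$ is an irreducible representation of its stabilizer $P_O$, and the dimension is $|O|d_\sigma$. The Plancherel probability of such a pair is
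$$\frac{|O|^2d_\sigma^2}{|N|\,|GL_s(\mathbb F_q)|}=\frac{|O|}{|N|}\cdot\frac{d_\sigma^2}{|P_O|}.$$
The chain rule for entropy gives (4).

*Rank defects.* The defect of an $a\times b$ matrix is $c=\min(a,b)-\text{rank}$. For a uniform matrix with $a\ge b$, the expected number of nonzero kernel vectors is $(q^b-1)q^{-a}$. Since $c\le q^c-1$, we have for all $a,b$
$$\mathbb E\,c\le q^{-|a-b|}.\tag{17}$$

*Unrolling the recursion.* Start from $(s_0,j_0)=(s,j)$. While $s_t,j_t>0$, draw a uniform $s_t\times j_t$ matrix, with row space $J_t$ and defect $c_t$. Put $j_{t+1}=\dim J_t$ and $s_{t+1}=s_t-j_{t+1}$. When the process stops, the remaining value of $\eta$ is at most $s$. Hence (4) gives
$$\eta(s,j)\le H(J_0,J_1,\dots)+s.$$

Given the past, a particular value of $J_t$ has probability
$$q^{-s_t(j_t-j_{t+1})}\prod_{u=s_{t+1}+1}^{s_t}(1-q^{-u}).$$
The ranges of $u$ are disjoint for different $t$, and $\prod_{u\ge1}(1-q^{-u})>1/4\ge q^{-2}$. Therefore
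$$\eta(s,j)\le\mathbb E\,S+s+2,\qquad S=\sum_ts_t(j_t-j_{t+1}).\tag{18}$$
Both $s_t$ and $j_t$ are nonincreasing, so the terms of $S$ from time $t$ onward sum to at most $s_tj_t$.

Put $\ell=\lfloor s/j\rfloor$ and $r=s-\ell j$. If $t\le\ell$ and no defect occurs before time $t$, then $(s_t,j_t)=(s-tj,j)$ and the earlier terms of $S$ vanish. There are two cases.

*Case 1: the first defect occurs at a time $t<\ell$.* Put $\gamma=s_t-j\ge0$. Then $s_{t+1}=\gamma+c_t$, and
$$S\le sc_t+(\gamma+c_t)j\le(s+j+\gamma j)\,c_t .$$
Different times $t$ give different values of $\gamma$. By (17), this case contributes at most
$$\sum_{\gamma\ge0}(s+j+\gamma j)2^{-\gamma}=2s+4j$$
to $\mathbb E\,S$.

*Case 2: no defect occurs before time $\ell$.* If $r=0$, then $S=0$. Otherwise $j_{\ell+1}=r-c_\ell$ and $s_{\ell+1}=c_\ell$, so $S\le r(j-r)+2rc_\ell$. By (17), the conditional mean of $c_\ell$ is at most $1/2$. This case contributes at most $\varphi(s,j)+j$.

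Substituting into (18) gives $\eta(s,j)\le\varphi(s,j)+3s+5j+2$, which implies (5). ∎

## Appendix C: Proofs of the Lower Bound in Theorem 5 and of Corollary 1

### A. Lower Bound

Distinct matrices $A$ give distinct maps $B\mapsto AB$, and the same holds with the roles exchanged. So the reduced sources have entropies $mn$ and $np$, and (9) gives $R^\star\ge n(m+p)/2$.

For the other bound we need a version of the entropy count of [16], [17] that holds for fixed $q$. Put $\rho=\min(m,n,p)$ and $i=\operatorname{rank}Z$.

The law of $Z=AB$ is invariant under invertible row and column operations, so $Z$ is uniform given $i$. Counting the matrices of rank $i$ whose leading $i\times i$ block is invertible shows that there are at least $q^{i(m+p-i)-2}$ matrices of rank $i$.

Given $B$, the rank of $AB$ is distributed as the rank of a uniform $m\times\operatorname{rank}B$ matrix. Two applications of (17) give $\mathbb E(\rho-i)\le2$. Hence
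$$H(Z)\ge\rho(m+p-\rho)-2(m+p)-2\ge\rho(m+p-\rho)-3(m+p).$$

Also, $H(Z|A)\le p\min(m,n)$ and $H(Z|B)\le m\min(n,p)$. Substituting into (10),
$$R^\star\ge\frac{n(m+p)-p\min(m,n)-m\min(n,p)}2+\rho(m+p-\rho)-3(m+p).$$
In each of the three ranges of $n$, the right side equals $\Lambda-3(m+p)$. ∎

### B. Corollary 1

The statement for square matrices follows directly from Theorem 5.

*Regimes 1 and 2.* If $n\le j$, then $\varphi(n,j)=n(j-n)$. If $j$ divides $n$, then $\varphi(n,j)=0$. Thus $R_{\rm orb}=\Lambda$ in both regimes. Moreover, $m+n+p=o(\Lambda)$, because $\Lambda\ge nM/2$.

*Regime 3.* Put $t=\lfloor(n/M)^{1/3}\rfloor$ and $n'=\lfloor n/t\rfloor$. Split the first $tn'$ columns of $A$ into blocks $A_1,\dots,A_t$ of width $n'$. Split the corresponding rows of $B$ into $B_1,\dots,B_t$. The remaining columns and rows, fewer than $t$ of each, are sent directly.

Stack the $A_i$ vertically and the $B_i$ horizontally. This gives a $(tm,n',tp)$ problem whose product has the $A_iB_i$ as its diagonal blocks, so the receiver can form $AB$. Using $\varphi(n',j)\le j^2/4$ in Theorem 5,
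$$\Lambda\le R^\star\le\Lambda+\frac{t^2M^2}4+10tM+\frac{4n}t=(1+o(1))\Lambda .$$

*Regime 4.* Here $R_{\rm base}-\Lambda=n\mu=o(\Lambda)$, and $m+n+p\le3M=o(\Lambda)$.

*The constant factor.* Let $n\ge j$ and $\theta=(n\bmod j)/j$. Then $n\ge(1+\theta)j$, so
$$\frac{\varphi(n,j)}{nj}\le\frac{\theta(1-\theta)}{1+\theta}\le3-2\sqrt2 .$$
Applying this with $j=m$ and $j=p$ gives $R_{\rm orb}\le(4-2\sqrt2)\Lambda$ whenever $n\ge M$. The additive term in Theorem 5 is $o(\Lambda)$ as $M\to\infty$. ∎
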